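\documentclass{elsart}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\bp{{\vec b}_\perp}
\def\qp{{\vec q}_\perp}
\def\spp{{\vec s}_\perp}
\def\bv{{\vec b}}
\begin{document}
\begin{frontmatter}
\title{Spectator recoil, the mass gap and the impact parameter
dependence of partons at large $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Impact parameter dependent parton distributions are shown to obey
inequalities beyond positivity, which express the recoil of the
spectators about the transverse center of momentum. For $x>1/2$ and a
given gravitational form factor $A(t)$, necessary and sufficient
conditions are obtained. If $A(t)$ is analytic for $|t|<4m_\pi^2$, the
unskewed off-forward distributions at $x>1/2$ are analytic for
$|t|<4m_\pi^2x^2/(1-x)^2$. If the parton distribution vanishes like
$(1-x)^n$, the rms impact parameter is asymptotically at most
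$(n+2)(1-x)\,|\ln(1-x)|/(2m_\pi)$, outside a thin set of $x$. Neither
bound can be improved under these assumptions.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}
Hard exclusive reactions give access to off-forward parton distributions
(OFPDs) $f_\zeta(x,t)$ \cite{ji,ar}. When the skewedness $\zeta$
vanishes, they are Fourier transforms of densities
\cite{soper,mb00,source},
\be
f(x,-\qp^{\,2})\equiv f_{\zeta=0}(x,-\qp^{\,2})
=\int d^2b_\perp\, e^{i\qp\cdot\bp}F(x,\bp) .
\label{eq:def}
\ee
Here $F(x,\bp)$ counts the partons with momentum fraction $x$ at a
distance $b=|\bp|$ from the transverse center of momentum, and
$f(x)\equiv f(x,0)$ is the ordinary parton distribution function (PDF).
For quarks in the nucleon, $f(x,t)=H(x,0,t)$.

Eq.~(\ref{eq:def}) leaves open which functions $F$ can occur. The known
positivity bounds \cite{diehl,poby,dh} extend the condition $F\geq0$ to
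polarized and skewed distributions, but they do not relate a parton to
the spectators that balance it. The center of momentum has instead been
used in a qualitative way. It was argued in Ref.~\cite{source} that a
parton with $x\to1$ must approach this point, so that the width of $F$
tends to zero. Burkardt later noted that the distance between the parton
and the spectators is $b/(1-x)$. He proposed that
$\langle b^2\rangle$ vanishes at least like $(1-x)^2$, because
confinement should keep this distance finite \cite{mb04}. The same power
appears in a leading order perturbative calculation with an infrared
regulator \cite{yuan}. Diehl et al.\ regarded the true limiting behavior
as unknown and fitted both $(1-x)$ and $(1-x)^2$ \cite{dfjk}. In recent
fits the power is still part of the ansatz \cite{nam}. We are not aware
of a derivation that does not assume either a bound on the size of the
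large-$x$ configurations or a specific dynamics.

In this note we derive the constraints that the center of momentum
imposes on $F$, and we show that they are complete for $x>1/2$ when the
total momentum density is given. We then combine them with the mass gap
in the $t$ channel. This proves the $(1-x)^2$ law exactly for the
position of the singularities in $t$, and up to a logarithm for the
width. Examples show that the logarithm and its coefficient are optimal,
and that without a gap the width need not vanish at all.

\section{Impact parameter dependent PDFs and spectator recoil}
\label{sec:recoil}
We work in the light-front Fock representation that underlies the density
interpretation \cite{source,diehl}. At a given resolution, the squared
wave functions of a hadron localized at the origin define a probability
distribution over {\it configurations}. These are finite lists
$(x_i,\bv_i)$ with $0<x_i<1$ and
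\be
\sum_i x_i=1,\qquad \sum_i x_i\bv_i=0 .
\label{eq:constraint}
\ee
With $\langle\cdots\rangle$ denoting the average over configurations,
\be
F(x,\bp)=\Big\langle\sum_i\delta(x-x_i)\,\delta^{(2)}(\bp-\bv_i)
\Big\rangle .
\ee
The sum includes all quarks, antiquarks and gluons. We take the target to
have definite helicity, so that $F$ is rotationally symmetric. Densities
may contain $\delta$-functions. The momentum density and its Fourier
transform, the total gravitational form factor, are
\be
\rho(\bp)=\int_0^1dx\,xF(x,\bp),\qquad
A(t)=\int_0^1dx\,xf(x,t),\qquad A(0)=1 .
\ee
Since $F_a\leq F$ for each species $a$, all upper bounds below also hold
for a single species, with $\rho$ and $A$ remaining the totals.

\subsection{The recoil inequality}
The spectators of a parton at $(x,\bp)$ carry the fraction $1-x$. By
Eq.~(\ref{eq:constraint}) their own center of momentum lies at
\cite{mb04,dfjk}
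\be
\spp(x,\bp)=-\frac{x}{1-x}\,\bp .
\ee
For $x\to1$ even a small impact parameter thus forces some momentum far
away from the center, where it has to show up in $\rho$.

To make this quantitative, let $\phi\geq0$ be a convex function on the
plane with $\phi(0)=0$. Jensen's inequality with the weights
$x_j/(1-x_i)$ gives, for every parton $i$ of every configuration,
\be
(1-x_i)\,\phi\big(\spp(x_i,\bv_i)\big)\leq\sum_{j\neq i}x_j\phi(\bv_j).
\label{eq:jensen}
\ee
After adding $x_i\phi(\bv_i)$ to both sides, the r.h.s.\ no longer
depends on $i$. We multiply by a weight $w(x_i)\geq0$ with
$\sum_iw(x_i)\leq1$, sum over $i$ and average. The result is
\be
\int dx\,d^2b_\perp\,w(x)F(x,\bp)
\big[x\phi(\bp)+(1-x)\phi(\spp)\big]
\leq\int d^2b_\perp\,\rho(\bp)\phi(\bp).
\label{eq:recoil}
\ee
We use two weights. One is $w=x$, for which Eq.~(\ref{eq:recoil}) is an
equality in every two-parton state. The other is $w=\theta(x-1/2)$ with
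$\theta(0)=0$. It is allowed because a configuration has at most one
parton with $x>1/2$, which we call the {\it leading} parton.

\subsection{Completeness for $x>1/2$}
\label{sec:complete}
We now show that no further constraint links the leading parton to
$\rho$. Let $\rho$ be a normalized density with
$\int d^2b_\perp\,b\rho<\infty$, and let $F_>\geq0$ be a density on
$1/2<x<1$, both rotationally symmetric. We write $y_+=\max(y,0)$.
{\it A probability distribution over configurations with momentum density
$\rho$, and with $F=F_>$ for $x>1/2$, exists if and only if}
\bea
&&P\equiv\int dx\,d^2b_\perp\,F_>\leq1,\label{eq:c1}\\
&&\rho_>(\bp)\equiv\int dx\,xF_>(x,\bp)\leq\rho(\bp),\label{eq:c2}\\
&&\int dx\,d^2b_\perp\,F_>\Big[x(b-R)_++\big(xb-(1-x)R\big)_+\Big]
\nonumber\\
&&\qquad\qquad\leq\int d^2b_\perp\,\rho\,(b-R)_+
\qquad\mbox{\it for all }R\geq0 .\label{eq:c3}
\eea

Necessity is immediate. $P$ is the probability of finding a leading
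parton, $\rho_>$ is a part of $\rho$, and Eq.~(\ref{eq:c3}) is
Eq.~(\ref{eq:recoil}) for $\phi=(b-R)_+$ and $w=\theta(x-1/2)$.

For sufficiency we compare two densities. The first,
$\sigma=\rho-\rho_>$, is the momentum left for the non-leading partons.
The second is what these partons would contribute if they were always
collapsed onto their center of momentum,
\be
\tau({\vec y})=\int dx\,d^2b_\perp\,(1-x)F_>\,
\delta^{(2)}({\vec y}-\spp)+(1-P)\,\delta^{(2)}({\vec y}) .
\ee
Both are nonnegative by Eqs.~(\ref{eq:c1}) and (\ref{eq:c2}), and both
have the total weight $1-\int\rho_>$, which is positive.
Eq.~(\ref{eq:c3}) states that $\int\tau\,(b-R)_+\leq\int\sigma\,(b-R)_+$.
The angular average of any convex function $\phi$ on the plane is a
convex nondecreasing function of $b$. It therefore equals a constant plus
a superposition of the functions $(b-R)_+$ with nonnegative coefficients.
Since $\tau$ and $\sigma$ are rotationally symmetric, it follows that
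\be
\int\tau\phi\leq\int\sigma\phi\qquad\mbox{for all convex }\phi .
\label{eq:cx}
\ee
We can now apply a theorem of Strassen \cite{strassen}.\footnote{The
convex order (\ref{eq:cx}) is also a standard tool in the related problem
of random variables with given marginals and a fixed sum \cite{wang}.}
For two measures of equal finite weight and finite first moments,
Eq.~(\ref{eq:cx}) holds if and only if there is a measurable family of
probability measures $T_{\vec y}$ such that
\be
T_{\vec y}\mbox{ has mean }{\vec y},\qquad
\int d^2y\,\tau({\vec y})\,T_{\vec y}=\sigma .
\label{eq:strassen}
\ee

It remains to turn $T_{\vec y}$ into partons. We use the two-point
decomposition familiar from the Skorokhod embedding \cite{kallenberg}.
Let $Z$ be a real function with mean zero under a probability measure
$\nu$. Draw a pair $(u,v)$ with $Z(u)>0>Z(v)$ from the measure
$[Z(u)-Z(v)]\,\nu(du)\nu(dv)/\int Z_+d\nu$, and assign the weights
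\be
\frac{-Z(v)}{Z(u)-Z(v)}\ \mbox{ to }u,\qquad
\frac{Z(u)}{Z(u)-Z(v)}\ \mbox{ to }v .
\ee
Points with $Z=0$ are drawn singly from $\nu$, with weight one. In each
draw the weighted mean of $Z$ is zero, and integrating over $v$ or $u$
shows that the draws average to $\nu$. We apply this first to
$\nu=T_{\vec y}$, with $Z$ the first component of $\bp-{\vec y}$. We then
apply it to the distribution of the resulting pairs, with $Z$ the second
component of the mean of a pair minus that of ${\vec y}$. This represents
$T_{\vec y}$ as an average over sets of at most four weighted points,
each set having mean ${\vec y}$.

A configuration is now generated as follows. Draw a leading parton
$(x,\bp)$ from $F_>$, and then draw a set of points for
${\vec y}=\spp(x,\bp)$. Place a spectator at each point, with momentum
fraction $1-x$ times its weight. With the remaining probability $1-P$,
draw a set for ${\vec y}=0$ and use the weights themselves as fractions,
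splitting a fraction above $1/2$ into two equal partons at the same
point. Every configuration satisfies Eq.~(\ref{eq:constraint}), and the
partons with $x>1/2$ have the density $F_>$. By Eq.~(\ref{eq:strassen})
the momentum density is $\rho_>+\sigma=\rho$. This completes the proof,
and shows that five partons always suffice.

The statement is kinematic. It leaves the $x$ distribution of the
non-leading partons free, and it does not say that the state is an
eigenstate of the QCD Hamiltonian. Where the constructed distribution
contains $\delta$-functions, it is a weak limit of squared normalizable
wave functions.

\subsection{Scale dependence}
At $\zeta=0$, leading order evolution in the scale $Q$ splits a parton
into two at the same $\bp$ \cite{diehl} and keeps the $F_a$ nonnegative.
For a function $G(x,\bp)$ that does not depend on the species, the
evolution equations take the branching form \cite{kuv}
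\bea
\frac{d}{d\ln Q^2}\int dx\,d^2b_\perp\,FG&=&
\sum_a\int dx\,d^2b_\perp\,F_a\int_0^1dz\,K_a(z)\nonumber\\
&&\times\big[G(zx,\bp)+G((1-z)x,\bp)-G(x,\bp)\big],
\eea
where $K_a\geq0$ is the rate for real splittings of $a$. For
$G=x\phi(\bp)$ the bracket vanishes, so $\rho$ is scale independent.

Now let $G=w(x)g(x,\bp)$, with $g\geq0$ nondecreasing in $x$. For $w=x$
the bracket is nonpositive because both daughters have smaller $g$. For
$w=\theta(x-1/2)$ it is nonpositive because, in addition, at most one
daughter is leading. The l.h.s.\ of Eqs.~(\ref{eq:recoil})--(\ref{eq:c3})
are all of this form. Indeed,
$(1-x)\phi(\spp)=x\phi(-\lambda\bp)/\lambda$ with $\lambda=x/(1-x)$, and
$\phi(-\lambda\bp)/\lambda$ is nondecreasing in $\lambda$ by convexity.
Hence the inequalities, once valid, remain valid at all higher scales.
Beyond leading order they have the same status as the positivity of PDFs,
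which can depend on the renormalization scheme \cite{crs}.

\section{The limit $x\to1$}
\label{sec:limit}
The only dynamical input that we add is that
\be
A(t)\mbox{ is analytic for }|t|<m^2 .
\label{eq:gap}
\ee
For the nucleon and the pion in QCD, the standard dispersive
representation gives $m=2m_\pi$ \cite{cao}. If the Fourier transform of a
probability distribution on the line is analytic for $|q|<m$, the
distribution has exponential moments of every order below $m$, and these
are given by analytic continuation \cite{lukacs}. Applying this to one
component of $\bp$ and averaging over angles, we obtain
\be
\int d^2b_\perp\,\rho(\bp)\,I_0(\mu b)=A(\mu^2)<\infty,\qquad0\leq\mu<m,
\ee
where $I_0$ is the modified Bessel function.

\subsection{Singularities in $t$}
For $t>0$ we define $f(x,t)=\int d^2b_\perp\,F\,I_0(\sqrt t\,b)$, which
may a priori be infinite. The function $\phi=I_0(\sqrt t\,b)-1$ is
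convex, since $I_0$ is an angular average of exponentials. With this
choice Eq.~(\ref{eq:recoil}) becomes, for $0\leq t<m^2$,
\bea
&&\int_0^1dx\,w(x)\bigg\{x\big[f(x,t)-f(x)\big]\nonumber\\
&&\qquad+(1-x)\bigg[f\bigg(x,\frac{x^2\,t}{(1-x)^2}\bigg)-f(x)\bigg]
\bigg\}\leq A(t)-1 .
\label{eq:timelike}
\eea
Both terms are nonnegative. Taking $w=x$ and a sequence of $t$ values
that approaches $m^2$, we see that for almost every $x$ both are finite
for all $t<m^2$. The Taylor coefficients of $f(x,t)$ in $t$ are
nonnegative, so finiteness at a positive argument implies convergence in
the corresponding disk. Therefore, {\it for almost every $x$, $f(x,t)$ is
analytic in the disk}
\be
|t|<t(x)\equiv m^2\max\left(1,\frac{x^2}{(1-x)^2}\right).
\label{eq:threshold}
\ee
For $x>1/2$ the two-pion cut thus recedes, and the profile in $\bp$ has
exponential moments up to the rate $mx/(1-x)$. Nothing has been assumed
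about the PDF.

\subsection{The transverse width}
Let $\bar b(x)$ be the rms impact parameter, so that
$\bar b^2(x)=4\,\partial_t\ln f(x,t)|_{t=0}$. The function $I_0(\sqrt y)$
is a power series in $y$ with positive coefficients and is therefore
convex. Jensen's inequality at fixed $x$ gives
$f(x,t)\geq f(x)I_0(\sqrt t\,\bar b(x))$ for $t\geq0$. Dropping the first
term of Eq.~(\ref{eq:timelike}), we find for $\mu<m$
\be
\int_0^1dx\,w(x)(1-x)f(x)
\left[I_0\left(\frac{\mu x\,\bar b(x)}{1-x}\right)-1\right]
\leq A(\mu^2)-1 .
\label{eq:width}
\ee

Take $w=\theta(x-1/2)$, and let $E_\mu$ be the set of $x>1/2$ where the
integrand exceeds $1/(1-x)$. Then
$\int_{E_\mu}dx/(1-x)\leq A(\mu^2)-1$, whereas the same integral over any
interval ending at $x=1$ diverges. For $x>1/2$ outside $E_\mu$,
\be
\bar b(x)\leq\frac{1-x}{\mu x}\,
L\left(1+\frac{1}{(1-x)^2f(x)}\right),
\label{eq:pointwise}
\ee
where $L$ is the inverse function of $I_0$ and $L(y)/\ln y\to1$ for large
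$y$. To let $\mu$ approach $m$, choose $\mu_k\to m$ and $X_k\to1$ such
that $E_{\mu_k}\cap(X_k,1)$ contributes less than $2^{-k}$ to
$\int dx/(1-x)$. Call the union of these sets $E$. We conclude that
{\it if $f(x)\geq c(1-x)^n$ near $x=1$, with $c>0$ and $n\geq0$, then}
\be
\limsup_{x\to1,\ x\notin E}\ \frac{\bar b(x)}{(1-x)\,|\ln(1-x)|}
\leq\frac{n+2}{m},\qquad\int_E\frac{dx}{1-x}<\infty .
\label{eq:law}
\ee
If $\bar b(x)$ is nonincreasing near $x=1$, the set $E$ can be omitted.
The reason is that each $x$ then has a neighbor $x'<x$ outside $E$, with
$(1-x')/(1-x)\to1$ and $\bar b(x)\leq\bar b(x')$.

Averages over $x$ need no exceptional set. Let $u(x)\geq0$ satisfy
$u(x)(1-x)/x^2\leq Cw(x)$ for one of our two weights, and put
$D=\int dx\,u(x)f(x)(1-x)^2/x^2$. We apply Jensen's inequality to
$I_0(\mu\sqrt y)$ with $y=x^2\bar b^2/(1-x)^2$ and the probability density
$uf(1-x)^2/(x^2D)$. The mean of $y$ is $\int dx\,uf\bar b^2/D$, and by
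Eq.~(\ref{eq:width}) the mean of $I_0-1$ is at most $C[A(\mu^2)-1]/D$.
Hence
\be
\int dx\,u(x)f(x)\,\bar b^2(x)\leq\frac{D}{\mu^2}\,
L^2\left(1+\frac{C\,[A(\mu^2)-1]}{D}\right).
\label{eq:average}
\ee

\subsection{Form factors at large momentum transfer}
The Drell-Yan-West relation \cite{dy,west} connects a falloff $q^{-p}$ of
a form factor with a PDF exponent $n=p-1$. It is usually obtained by
assuming that $x\to1$ dominates the form factor. For $p\leq2$, one
direction follows from the gap without this assumption. {\it If
$|A(-q^2)|\leq Kq^{-p}$ with $0<p\leq2$, and $f(x)\geq c(1-x)^n$ near
$x=1$, then}
\be
n\geq p-1 .
\label{eq:dyw}
\ee

To see this, take $u=\theta(x-1+\epsilon)$ and
$C=\epsilon/(1-\epsilon)^2$ in Eq.~(\ref{eq:average}). Then
$D\geq c\,\epsilon^{n+3}/(n+3)$ and
$D\leq\epsilon^2(1-\epsilon)^{-2}\int dx\,uf$. The partons with
$x>1-\epsilon$ therefore have an rms impact parameter of order at most
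$\epsilon|\ln\epsilon|$. By Chebyshev's inequality at least half of them
lie within a radius $r=\mbox{const}\times\epsilon|\ln\epsilon|$. Each
carries more than half of the momentum, so that
\bea
\frac{c\,\epsilon^{n+1}}{4(n+1)}&\leq&\int_{b<r}d^2b_\perp\,\rho
\ \leq\ \int d^2b_\perp\,\rho\,e^{1-b^2/r^2}\nonumber\\
&=&\frac{e\,r^2}{4\pi}\int d^2q_\perp\,e^{-r^2\qp^{\,2}/4}A(-\qp^{\,2})
=O\big(r^p|\ln r|\big).
\eea
Letting $\epsilon\to0$ gives Eq.~(\ref{eq:dyw}). In particular, a
light-front description of the pion with a gap and with
$A(-q^2)=O(1/q^2)$ cannot have $n<1$.

\section{Explicit examples (model calculations)}
\label{sec:examples}
We first show that Eq.~(\ref{eq:threshold}) is optimal at every $x$.
Consider two partons with fractions $x$ and $1-x$ at a separation $r$.
Their impact parameters are $(1-x)r$ and $xr$. If the squared wave
function at fixed $x$ is proportional to $\exp[-m\max(x,1-x)\,r]$, both
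partons have
\be
f(x,t)=f(x)\left[1-\frac{t}{t(x)}\right]^{-3/2},
\ee
with $x$ their respective fractions. Condition (\ref{eq:gap}) holds, and
the singularity lies exactly at $t(x)$.

The pion cloud, which governs the large-$b$ tail at small $x$ \cite{sw},
saturates the bound as $x\to1$. Treat a nucleon of mass $M$ and fraction
$x$ and a pion as the two constituents. The $s$-wave Yukawa wave function
is proportional to $K_0(\kappa r)$, with $\kappa^2=(1-x)^2M^2+xm_\pi^2$.
The distribution of the pion is singular at $t=4\kappa^2/x^2$, which
tends to $4m_\pi^2$ as $x\to1$. That of the recoiling nucleon is singular
at
\be
t=\frac{4\kappa^2}{(1-x)^2}=4M^2+\frac{4m_\pi^2\,x}{(1-x)^2},
\ee
whose ratio to $t(x)$ tends to one.

Next we show that Eq.~(\ref{eq:law}) cannot be improved, even when $A(t)$
is known completely. Let $\rho$ be any rotationally symmetric momentum
density that is bounded below near the origin and obeys
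$b^{-1}\ln\rho\to-m$ at large $b$. Fix $n\geq1$ and $0<\gamma<(n+2)/m$,
and write $\epsilon=1-x$. For $x>X$ we assign the probability density
$c\,\epsilon^n$ to a randomly oriented two-parton configuration. The
spectator is placed at the distance $z=\gamma|\ln\epsilon|$ from the
origin, and the leading parton on the opposite side at
\be
\bar b(x)=\frac{\epsilon z}{x}=\gamma\,\frac{1-x}{x}\,|\ln(1-x)| .
\label{eq:example}
\ee
Changing variables from $x$ to the respective radius, we find that the
two partons contribute the momentum densities
\be
\rho_{\rm spect}=\frac{c\,e^{-(n+2)z/\gamma}}{2\pi\gamma z},\qquad
\rho_{\rm lead}\simeq\frac{c\,\epsilon^{n-1}}{2\pi\gamma^2\ln^2\epsilon}.
\ee
The first falls faster than $\rho$ at large radius, and the second tends
to zero at the origin. For $X$ close to one they occupy disjoint regions
and both lie below $\rho$. The remainder
$\rho-\rho_{\rm spect}-\rho_{\rm lead}$ has total weight $1-P$, where
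$P=\int_X^1dx\,c\,\epsilon^n$. We fill it with back-to-back pairs of
partons with $x=1/2$. The resulting distribution has exactly the
prescribed $\rho$, the PDF $c(1-x)^n$ for $x>X$, and the width
(\ref{eq:example}). Hence both the logarithm and the coefficient
$(n+2)/m$ are optimal. The case $n=1$ with a dipole form factor $A(t)$
shows that Eq.~(\ref{eq:dyw}) is attained at $p=2$ and does not extend to
$p>2$.

Finally, the gap cannot be dispensed with. Take the same two-parton
configurations with $z=b_0/\epsilon$, and complete them by any
configurations of bounded size without a leading parton. The moments
$\int d^2b_\perp\,\rho\,b^k$ are finite for $k<n+2$, so that the hadron
has a finite gravitational radius. Nevertheless $\bar b(x)=b_0/x$ does not
vanish at $x=1$. The narrowing anticipated in Ref.~\cite{source} is thus
not a consequence of Eq.~(\ref{eq:constraint}) alone.

\section{Practical aspects}
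\label{sec:practical}
Many parameterizations have the form $f(x,t)=f(x)\exp[t\,h(x)]$. Suppose
that $f(x)$ vanishes like a power and that $h\sim(1-x)^\eta$ with
$\eta<2$. Then the l.h.s.\ of Eq.~(\ref{eq:timelike}) diverges for every
$t>0$, and such a distribution cannot be part of any state whose $A(t)$
is analytic at $t=0$. This applies to the Gaussian model
\cite{source,dfjk99} and to the Regge profile $h=\alpha'\ln(1/x)$
\cite{gpv}, although both may be useful over a limited range of $x$.

The Regge profile also shows that the new conditions are independent of
positivity. Assign it to all partons, with
$f(x)\propto x^{-\alpha_0}(1-x)^n$ and $\alpha_0<2$. The density $F$ is
positive and narrows as $x\to1$, and $A(t)$ is analytic for
$|t|<(2-\alpha_0)/\alpha'$. Yet $F$ is not the density of any Fock state.

If the exponential is replaced by a function $\Phi(t\,h(x))$ whose Taylor
series has a finite radius of convergence $s_0$, as for a dipole,
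Eq.~(\ref{eq:threshold}) requires
\be
h(x)\leq\frac{s_0}{m^2}\,\frac{(1-x)^2}{x^2}\qquad(x>1/2).
\ee
For such profiles the proposal of Ref.~\cite{mb04} holds without a
logarithm.

Lattice calculations provide the moments
$A_N(t)=\int_0^1dx\,x^{N-1}f(x,t)$ \cite{lattice}, where $A_2=A$. For
$\phi=b^2$ and $w=x$, the l.h.s.\ of Eq.~(\ref{eq:recoil}) is
$\int dx\,f\bar b^2x^2/(1-x)$. Expanding the denominator gives
\be
A_3'(0)+A_4'(0)+A_5'(0)+\cdots\leq A_2'(0).
\label{eq:slopes}
\ee
This inequality needs no gap and is saturated by two-parton states. Each
species contributes a nonnegative amount to each slope. One may therefore
omit any terms on the left, or use the quark minus antiquark moments that
local operators give for odd $N$.

For a single moment with $N\geq4$ we use Eq.~(\ref{eq:average}) with
$u=x^{N-1}$ and $w=x$. Since $x^{N-4}(1-x)\leq1/(N-3)$, we can take
$C=1/(N-3)$ and obtain
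\bea
4A_N'(0)&\leq&\frac{D_N}{\mu^2}\,
L^2\left(1+\frac{A(\mu^2)-1}{(N-3)D_N}\right),\nonumber\\
D_N&=&A_{N-2}(0)-2A_{N-1}(0)+A_N(0).
\eea
Apart from $A(\mu^2)$, the bound contains only moments of the PDF. If
$f(x)\simeq c(1-x)^n$, then $A_N(0)\simeq c\,\Gamma(n+1)N^{-n-1}$ and
$D_N\simeq c\,\Gamma(n+3)N^{-n-3}$. Letting first $N\to\infty$ and then
$\mu\to m$, we find for the mean square radius of the $N$th moment
\be
\limsup_{N\to\infty}\ \frac{N^2}{\ln^2N}\,\frac{4A_N'(0)}{A_N(0)}
\leq\frac{(n+1)(n+2)^3}{m^2}.
\ee
The example (\ref{eq:example}) gives the limit $\gamma^2(n+1)(n+2)$, so
this constant is optimal for $n\geq1$ as well.

Experiments are done at nonzero skewedness, for which we use the
symmetric variables $x$ and $\xi\geq0$. Let ${\cal I}(x,\xi,\bp)$ be the
Fourier transform of $H-\xi^2E/(1-\xi^2)$ with respect to the vector
${\vec d}_\perp$ in $t=t_0-(1-\xi^2){\vec d}_\perp^{\,2}$, where
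$t_0=-4\xi^2M^2/(1-\xi^2)$ and $E$ now denotes the helicity flip OFPD.
For $x>\xi$, the overlap representation implies \cite{diehl,poby}
\be
|{\cal I}(x,\xi,\bp)|^2\leq c_\xi\,
F\Big(x_+,\frac{\bp}{1+\xi}\Big)F\Big(x_-,\frac{\bp}{1-\xi}\Big),
\qquad x_\pm=\frac{x\pm\xi}{1\pm\xi},
\ee
where $c_\xi$ depends only on $\xi$. If $x>(1+\xi)/2$, both $x_\pm$
exceed $1/2$. By Eq.~(\ref{eq:threshold}) the two factors on the right
remain integrable in $\bp$ after multiplication by
$\exp[\mu x_\pm b/(1-x)]$ with $\mu<m$. By the Schwarz inequality, so does
$|{\cal I}|\exp[\mu(x_++x_-)b/(2(1-x))]$. Since
$(x_++x_-)/2=(x-\xi^2)/(1-\xi^2)$, the combination $H-\xi^2E/(1-\xi^2)$
is analytic, for almost every such $x$, in the disk
\be
|t-t_0|<\frac{m^2\,(x-\xi^2)^2}{(1-\xi^2)(1-x)^2}.
\ee
The singularities therefore recede like $(1-x)^{-2}$ at fixed $\xi$ too.

\section{Summary and outlook}
A parton density in impact parameter space must leave room in the
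momentum density of the hadron for the recoil of the spectators. For
$x>1/2$ this requirement is expressed completely by
Eqs.~(\ref{eq:c1})--(\ref{eq:c3}), which are preserved by leading order
evolution. Together with the two-pion threshold of the gravitational form
factor, it gives the domain of analyticity (\ref{eq:threshold}) and the
bound (\ref{eq:law}) on the width. The finite size of the large-$x$
configurations, which had been an assumption, is thereby replaced by a
derived bound: for a power-like PDF, their size $\bar b/(1-x)$ grows at
most logarithmically.

Two questions remain. We have not characterized the densities for which
the $x$ dependence below $1/2$ is prescribed as well. We have also not
determined whether QCD realizes the logarithm. The examples of
Sec.~\ref{sec:examples} show that it cannot be excluded by the Fock
representation and the knowledge of $A(t)$, so that further input, such as
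the bound state equation, would be needed to remove it.

\end{document}
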